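# Keller's quantum dilogarithm identities: Durfee bijections, polynomial bases and arc algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rimányi proved Keller's identity for the quiver $A_2\square A_2$ by an involution-principle bijection, and also by constructing two bases of an arc algebra. We construct a direct bijection, without the involution principle, for any two maximal green sequences of any quiver. We show that every such sequence gives a basis of the spherical shuffle algebra, and that every reddening sequence computes its character. For all square products of ADE diagrams, we identify this algebra with the graded dual of the arc algebra of an explicit quartic monomial ideal.

## 1. Introduction

### 1.1 Setting

Let $Q$ be a finite quiver without loops or 2-cycles, with vertex set $I$ and $a_{ij}$ arrows $i\to j$. Put
$$\chi(\alpha,\beta)=\sum_i\alpha_i\beta_i-\sum_{i,j}a_{ij}\alpha_i\beta_j,\qquad \omega(\alpha,\beta)=\chi(\beta,\alpha)-\chi(\alpha,\beta).$$
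We follow the conventions of [R2]. With $\tau=-q^{1/2}$ and $(q)_m=(1-q)\cdots(1-q^m)$, set
$$y^\alpha y^\beta=\tau^{\omega(\alpha,\beta)}y^{\alpha+\beta},\qquad \mathbb E(z)=\sum_{m\ge0}\frac{\tau^{m^2}z^m}{(q)_m}.$$

A sequence of vertices $\mathbf k=(k_1,\dots,k_\ell)$ defines mutated quivers $Q_0=Q$ and $Q_t=\mu_{k_t}Q_{t-1}$. It also defines bases $(c_i^t)_{i\in I}$ of $\mathbb Z^I$, the *c-vectors*, starting from $c_i^0=e_i$. By sign-coherence [DWZ], $c^{t-1}_{k_t}=\epsilon_t\beta_t$ with $\epsilon_t=\pm1$ and $\beta_t\in\mathbb N^I\setminus\{0\}$. With $k=k_t$ and arrows counted in $Q_{t-1}$, the recursion is $c_k^t=-c_k^{t-1}$ and, for $i\ne k$,
$$c_i^t=c_i^{t-1}+a_{ik}\beta_t\quad(\epsilon_t=1),\qquad c_i^t=c_i^{t-1}-a_{ki}\beta_t\quad(\epsilon_t=-1).$$

The sequence is *reddening* if all $c_i^\ell$ lie in $-\mathbb N^I$. It is *maximal green* if moreover all $\epsilon_t=1$. Keller's identities say that
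$$\mathbb E_{\mathbf k}=\mathbb E(y^{\beta_\ell})^{\epsilon_\ell}\cdots\mathbb E(y^{\beta_1})^{\epsilon_1}$$
is the same for all reddening sequences.

Let $\mathsf P_m$ be the set of weakly decreasing $m$-tuples of nonnegative integers. For a maximal green sequence $\mathbf k$, let $\mathcal B_{\mathbf k}(\gamma)$ be the set of tuples $\boldsymbol\lambda=(\lambda^1,\dots,\lambda^\ell)$ with $\lambda^t\in\mathsf P_{m_t}$ and $\sum m_t\beta_t=\gamma$. Define $\deg\boldsymbol\lambda=D_{\mathbf k}(m)+\sum|\lambda^t|$, where
$$D_{\mathbf k}(m)=\sum_t\frac{1-\chi(\beta_t,\beta_t)}2\,m_t^2-\sum_{s>t}\chi(\beta_s,\beta_t)m_sm_t .$$
Expanding the product gives
$$\mathbb E_{\mathbf k}=\sum_\gamma\ \sum_{\boldsymbol\lambda\in\mathcal B_{\mathbf k}(\gamma)}\tau^{2\deg\boldsymbol\lambda+\chi(\gamma,\gamma)}\,y^\gamma. \tag{1}$$

For example, $A_2\square A_2$ is the cycle $1\to3\to4\to2\to1$. The sequences $(1,4,2,3,1,4)$ and $(2,3,1,4,2,3)$ give the sets $\mathcal H_\gamma$ and $\mathcal V_\gamma$ of [R2], with exponent $rs+uv+kl$.

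### 1.2 Previous results

Keller proved the identities in general using cluster categories [K1, K2]; see [K3] for a survey. Allman and Rimányi gave a topological proof for $A_m\square A_n$ [AR].

Bijections were given for type $A$ quivers by Rimányi, Weigandt and Yong [RWY], and for $A_2\square A_2$ by Rimányi [R2]. The latter bijection is the main theorem of [R2] and uses the Garsia–Milne involution principle. That paper also shows that $\mathcal H_\gamma$ and $\mathcal V_\gamma$ index bases of the arc algebra of $x_1x_2x_3x_4=0$. Hilbert series of arc algebras had earlier been studied for normal crossings [BMS] and quadratic monomial ideals [Bo], and were linked to dilogarithm identities in [LM].

For Dynkin quivers, factorizations of the shuffle algebra were constructed in [R1]. For general quivers, Gaiotto, Grygoryev and Li predicted that the character of its spherical subalgebra is the Donaldson–Thomas series [GGL, §2]. Davison [D] disproved a stronger form of their conjecture using the Markov quiver, which has no reddening sequence.

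### 1.3 New results

Write $|\gamma|=\sum\gamma_i$.

**Theorem A.** *Let $\mathbf k,\mathbf k'$ be any two maximal green sequences of any quiver. The algorithm of Section 4 gives a degree-preserving bijection*
$$\mathcal B_{\mathbf k}(\gamma)\longrightarrow\mathcal B_{\mathbf k'}(\gamma).$$
*It is a composite of explicit Durfee moves on partitions and their inverses, and it uses no signed sets. The list of moves depends only on $Q,\mathbf k,\mathbf k'$ and $|\gamma|$. For $\mathcal H_\gamma\to\mathcal V_\gamma$, one list of six moves works for all $\gamma$.*

Let $H_\gamma$ be the ring of polynomials over $\mathbb Q$ with $\gamma_i$ variables of colour $i$, symmetric in each colour. For variables $x,x'$ of colours $i,j$, put $\zeta(x,x')=(x'-x)^{a_{ij}-\delta_{ij}}$. The *shuffle algebra* [KS2] is $H=\bigoplus H_\gamma$ with the associative product
$$f*g=\sum f(X')\,g(X'')\prod_{x\in X',\,x'\in X''}\zeta(x,x').$$
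The sum runs over all splittings of the variables into sets $X',X''$ with the colour multiplicities of $f$ and $g$.

The *spherical subalgebra* $S=S(Q)$ is generated by the spaces $H_{e_i}$. Its *character* is
$$\mathbb A_Q=\sum_\gamma\tau^{\chi(\gamma,\gamma)}\operatorname{Hilb}(S_\gamma)\,y^\gamma,$$
where $\operatorname{Hilb}$ is the Hilbert series in $q$.

**Theorem B.**

1. *For every reddening sequence $\mathbf k$, we have $\mathbb A_Q=\mathbb E_{\mathbf k}$.*
2. *If $\mathbf k$ is maximal green, the polynomials $b(\boldsymbol\lambda)$, $\boldsymbol\lambda\in\mathcal B_{\mathbf k}(\gamma)$, defined in (7) form a basis of $S_\gamma$. Moreover $\deg b(\boldsymbol\lambda)=\deg\boldsymbol\lambda$.*

Part 1 proves the character prediction of [GGL] for all quivers with a reddening sequence, with the Donaldson–Thomas series taken to be Keller's product. Apart from sign-coherence, the proof uses only polynomial algebra. It does not assume Keller's identities. The general case of Theorem A takes the resulting identity as an input.

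Next let $\Gamma$ be an ADE diagram and $\Gamma'$ any finite simple bipartite graph. Label the vertices of each as even or odd according to a bipartition, and give $(i,j)$ the sum of the two parities. The *square product* $\Gamma\square\Gamma'$ has

- a horizontal arrow between $(i,j)$ and $(i',j)$ whenever $i\sim i'$, directed from odd to even;
- a vertical arrow between $(i,j)$ and $(i,j')$ whenever $j\sim j'$, directed from even to odd.

Each *square* $\{i,i'\}\times\{j,j'\}$ with $i\sim i'$ and $j\sim j'$ is an oriented 4-cycle. For each vertex $v$, put $Z_v(x)=\sum_{r\ge0}z_{v,r}x^r$, where $z_{v,r}$ has dimension vector $e_v$ and degree $r$. Define the arc algebra
$$\mathcal R=\mathbb Q[z_{v,r}]\Big/\Big(\text{coefficients of }\prod_{v\in\sigma}Z_v(x),\ \ \sigma\text{ a square}\Big).$$

**Theorem C.** *The graded dual of $\mathcal R$ is $S(\Gamma\square\Gamma')$. Thus every maximal green sequence gives a basis of $\mathcal R$. Moreover,*
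$$\operatorname{Hilb}\mathcal R_\gamma=\sum_m\frac{q^{D(m)}}{\prod_{\alpha,j}(q)_{m_{\alpha,j}}}.$$
*Here $\alpha$ runs over the positive roots of $\Gamma$, $j$ runs over the vertices of $\Gamma'$, and $m_{\alpha,j}\in\mathbb N$ satisfy $\sum_\alpha m_{\alpha,j}\alpha_i=\gamma_{(i,j)}$. The exponent is*
$$D(m)=\sum_j\dim\operatorname{Ext}^1(M^j,M^j)+\sum_{\text{edges }jj'}\ \sum_{\alpha,\alpha'}m_{\alpha,j}m_{\alpha',j'}\min\Big(\sum_{i\text{ even}}\alpha_i\alpha'_i,\ \sum_{i\text{ odd}}\alpha_i\alpha'_i\Big),$$
*where $M^j$ is the representation of the row $\Gamma\times\{j\}$ having $m_{\alpha,j}$ indecomposable summands of dimension vector $\alpha$.*

If $\Gamma'$ is also Dynkin, exchanging the factors gives a second formula. The equality of the two is Keller's identity for $\Gamma\square\Gamma'$. The case $\Gamma=\Gamma'=A_2$ is the arc algebra of [R2].

## 2. Mutation of the spherical shuffle algebra

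Give a homogeneous $f\in H_\gamma$ the *weight* $\operatorname{wt}f=2\deg f+\chi(\gamma,\gamma)$. For $f\in H_\alpha$ and $g\in H_\beta$,
$$\operatorname{wt}(f*g)=\operatorname{wt}f+\operatorname{wt}g+\omega(\alpha,\beta).$$
So a tensor decomposition given by $*$ yields a factorization of characters.

Fix a vertex $k$ and put $Q'=\mu_kQ$. Primes will mark the objects attached to $Q'$. Identify the two lattices of dimension vectors by
$$e'_k=-e_k,\qquad e'_i=e_i+a_{ik}e_k\quad(i\ne k). \tag{2}$$
The mutation rule says exactly that this identifies $\omega'$ with $\omega$.

The subalgebra $\Lambda=\bigoplus_dH_{de_k}$ is the exterior algebra on $H_{e_k}=\mathbb Q[z]$. It lies in $S$, has the Schur polynomials as a basis, and has character $\mathbb E(y^{e_k})$.

### 2.1 Exterior powers

Fix the set $X$ of variables of colours other than $k$. Let $R=\mathbb Q[X]$, with fraction field $K$. Let $\operatorname{Sym}$ denote the sum over colour-preserving permutations of $X$. For $Y\subseteq X$ put
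$$P_Y=\prod_{x\in Y}(z-x)^{a_{xk}},\qquad N_Y=\prod_{x\in Y}(z-x)^{a_{kx}},$$
where a variable in a subscript of $a$ stands for its colour.

Write $P=P_X$, $N=N_X$, $n=\deg P$, $\nu=\deg N$ and $n_Y=\deg P_Y$. The polynomials $P$ and $N$ are monic and permutation invariant. They have no common root, because $Q$ has no 2-cycles.

Identify $\bigwedge^dK[z]$ with the symmetric polynomials over $K$ in $d$ variables of colour $k$, via
$$\xi_1\wedge\dots\wedge\xi_d=\det(\xi_b(z_a))\Big/\prod_{a<b}(z_b-z_a).$$
Laplace expansion gives, for $g\in\mathbb Q[z]$,
$$f*g=f\wedge Pg,\qquad g*'f=\pm Pg\wedge f. \tag{3}$$

Let $V\subset K[z]$ be the space of polynomials of degree less than $n$, identified with $K[z]/(P)$. Let $\pi:\bigwedge^dK[z]\to\bigwedge^dV$ be reduction modulo $P$. It commutes with $\operatorname{Sym}$. Letting $X$ and $d$ vary, put $\bar S=\pi S$ and $\bar S'=\pi S'$.

For a total order $w$ on $X$ and an initial segment $Y$ of $w$, put
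$$\zeta_w=\prod_{x<x'}\zeta(x,x'),\qquad \phi_Y=P_YN_{X\setminus Y},\qquad \phi'_Y=N_YP_{X\setminus Y}.$$
Consider a shuffle product of one-variable monomials. The factors of colours other than $k$ determine an order $w$. A factor $z^m$ of colour $k$ placed just after the segment $Y$ contributes $\pm z^m\phi_Y$ to a wedge. This proves the following description.

**(F)** Let $d=\gamma_k$. The space $S_\alpha*S_{\gamma-\alpha}$ is spanned by the elements
$$\operatorname{Sym}(p\,\zeta_w\,\xi_1\wedge\dots\wedge\xi_d),\qquad p\in R,\quad \xi_b\in R[z]\phi_{Y_b}.$$
Here $w$ has an initial segment $Y$ with $\alpha_i$ variables of each colour $i\neq k$. The initial segments $Y_b$ satisfy $Y_b\subseteq Y$ for $b\le\alpha_k$, and $Y_b\supseteq Y$ for $b>\alpha_k$.

Taking $\alpha=0$ describes $S_\gamma$. The same statement holds for $Q'$, using $\zeta'_w$, $\phi'_Y$ and coordinates in the basis $(e'_i)$.

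### 2.2 Two dual lattices

Define a bilinear form on $V$ by
$$B(f,g)=\text{the coefficient of }z^{n-1}\text{ in }(fgN^{-1}\bmod P).$$
Put $\Omega=1\wedge z\wedge\dots\wedge z^{n-1}$. Neither $B$ nor $\Omega$ depends on an order of $X$.

Now fix $w$. List the roots of $P$, with multiplicity, as $u_1\le\dots\le u_n$. Put
$$g_r=N_{\{x>u_r\}}\prod_{s<r}(z-u_s),\qquad g'_r=N_{\{x<u_r\}}\prod_{s>r}(z-u_s).$$

**Lemma 1.**

(a) *We have $g_r\in R[z]\phi_{\{x<u_r\}}$ and $g'_r\in R[z]\phi'_{\{x\le u_r\}}$. Modulo $P$,*
$$R[z]\phi_Y\subseteq\sum_{r>n_Y}Rg_r,\qquad R[z]\phi'_Y\subseteq\sum_{r\le n_Y}Rg'_r.$$

(b) *The classes of the $g_r$ form a basis of $V$. Define the dual basis by $B(g_r,h_s)=\delta_{rs}$. Then $\sum_{r\le s}Rh_r=\sum_{r\le s}Rg'_r$ in $V$, for every $s$.*

(c) *In $\bigwedge^nV$ we have $g_1\wedge\dots\wedge g_n=\Delta_w\Omega$, where $\Delta_w=\prod_{x<x'}(x-x')^{a_{xk}a_{kx'}}$.*

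*Proof.* (a) The first claims hold because $u_r$ is not a root of $N$.

Put $g_{n+1}=P$. Then $(z-u_r)g_r$ is a multiple of $g_{r+1}$. By descending induction, each $Rg_r+\dots+Rg_n+R[z]P$ is an ideal of $R[z]$. Since $\phi_Y$ is a multiple of $g_{n_Y+1}$, the first inclusion follows. Reversing $w$ gives the second.

(b) There are three cases.

- If $r>s$, then $P$ divides $g_rg'_s$, so $B(g_r,g'_s)=0$.
- If $r=s$, then $g_rg'_r/N=P/(z-u_r)$, so $B(g_r,g'_r)=1$.
- If $r<s$, then $N$ divides $g_rg'_s$, so $B(g_r,g'_s)\in R$.

Thus the Gram matrix is unitriangular over $R$, which proves (b).

(c) Use the basis $\prod_{s<r}(z-u_s)$, $1\le r\le n$, whose wedge is $\Omega$. In this basis the $g_r$ form a triangular matrix with diagonal entries $N_{\{x>u_r\}}(u_r)$. The product of these entries is $\Delta_w$. ∎

For $A\subseteq\{1,\dots,n\}$, write $g_A$ and $h_A$ for the corresponding wedges. By (F) and Lemma 1, $\bar S$ is spanned by the elements $\pi\operatorname{Sym}(p\zeta_wg_A)$. Likewise $\bar S'$ is spanned by the elements $\operatorname{Sym}(p\zeta'_wh_A)$. Here $w$, $p\in R$ and $A$ are arbitrary.

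### 2.3 The mutation isomorphism

Extend $B$ to exterior powers by determinants. Define the Hodge isomorphism $\Psi:\bigwedge^dV\to\bigwedge^{n-d}V$ by
$$B(\eta,\Psi\xi)\,\Omega=\xi\wedge\eta\qquad\text{for all }\eta\in\textstyle\bigwedge^{n-d}V.$$
It is $K$-linear and commutes with $\operatorname{Sym}$.

For $i,j\ne k$ we have $a'_{ij}=a_{ij}+a_{ik}a_{kj}-r_{ij}$, where $r_{ij}=r_{ji}$ counts the cancelled 2-cycles. Order the colours, and let $C$ be the product of $(x'-x)^{r_{ij}}$ over all $x,x'\in X$ of colours $i<j$. This polynomial is permutation invariant. Define
$$\Theta=C^{-1}\Psi.$$

**Proposition 2.** *Multiplication gives isomorphisms $\bar S\otimes\Lambda\to S$ and $\Lambda'\otimes\bar S'\to S'$. The map $\Theta$ restricts to an isomorphism $\bar S\to\bar S'$ preserving weights and, under (2), dimension vectors. Hence the character $\bar A$ of $\bar S$ satisfies*
$$\mathbb A_Q=\bar A\,\mathbb E(y^{e_k}),\qquad \mathbb A_{Q'}=\mathbb E(y^{-e_k})\,\bar A. \tag{4}$$

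*Proof.* For fixed $w$, the ideal $J\subseteq R[z]$ generated by the $\phi_Y$ contains $\phi_X=P$. Therefore $J=\pi J\oplus R[z]P$. By (F) and (3), we get $\bar S\subseteq S$ and $S=\bar S*\Lambda$. Multiplication is injective because
$$\textstyle\bigwedge K[z]=\bigwedge V\otimes_K\bigwedge(K[z]P).$$
The same argument applies to $Q'$, using $\phi'_\varnothing=P$.

Lemma 1 gives $\Psi(\pi g_A)=\pm\Delta_wh_{A^c}$. The mutation rule gives $\zeta_w\Delta_w=\pm C\zeta'_w$. Hence
$$\Theta\,\pi\operatorname{Sym}(p\zeta_wg_A)=\pm\operatorname{Sym}(p\zeta'_wh_{A^c}). \tag{5}$$
So the injective map $\Theta$ sends $\bar S$ onto $\bar S'$. It replaces $d$ by $d'=n-d$, which preserves the dimension vector under (2).

It remains to compare weights. The sum of the degrees in a $d$-fold wedge exceeds the degree of the corresponding symmetric polynomial by $\binom d2$. The form $B$ on $V$ lowers degree by $n-1+\nu$. So $\Theta$ raises polynomial degree by
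$$d'(n-1+\nu)-\binom n2+\binom d2-\binom{d'}2-\deg C=d'\nu-\deg C.$$
On the other hand,
$$\chi'(\gamma,\gamma)-\chi(\gamma,\gamma)=d'^2-d^2-(d'-d)(n+\nu)-n\nu+2\deg C=-2(d'\nu-\deg C).$$
Thus the weight is preserved. ∎

Define $T=\Theta^{-1}\pi:S'\to S$. Its image is $\bar S$.

**Lemma 3.** *Let $\theta$ be a real linear form with $\theta(e_k)>0$. Put*
$$\mathcal I=\sum_{\theta(\alpha)<0}S_\alpha*S,\qquad \mathcal I'=\sum_{\theta(\alpha)<0}S'_\alpha*'S'.$$
*Then $T\mathcal I'\subseteq\pi\mathcal I$.*

*Proof.* Let $\alpha=\sum_{i\ne k}\alpha_ie'_i+ae'_k$ satisfy $\theta(\alpha)<0$. Take a spanning element of $S'_\alpha*'S'$ from (F), with segment $Y$. By (2), $\alpha=\sum_{i\neq k}\alpha_ie_i+(n_Y-a)e_k$.

By Lemma 1(a) and (b), the reduction of this element modulo $P$ is a sum of elements $\operatorname{Sym}(p\zeta'_wh_{A^c})$ in which $A^c$ has at least $a$ members $\le n_Y$. So $A$ has $b\le n_Y-a$ such members.

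By Lemma 1(a) and (F), $\operatorname{Sym}(p\zeta_wg_A)$ lies in $S_{\tilde\alpha}*S$, where $\tilde\alpha=\sum_{i\neq k}\alpha_ie_i+be_k$. We have $\theta(\tilde\alpha)\le\theta(\alpha)<0$. Now apply (5). ∎

## 3. Proof of Theorem B

Identify the lattice of $Q_t$ with $\mathbb Z^I$ by sending its $i$-th basis vector to $c_i^t$. A step with $\epsilon_t=1$ is then the identification (2). A step with $\epsilon_t=-1$ is the identification (2) for the reverse mutation, from $Q_t$ to $Q_{t-1}$.

Fix an injective linear form $\theta:\mathbb Z^I\to\mathbb R$ that is positive on every $e_i$.

**Part 1.** We use the factorization method of Kontsevich and Soibelman [KS1]. Let $\mathbb T_t$ be the ring of series in the $y^\gamma$, over $\mathbb Q((\tau))$, supported on $\sum_i\mathbb Nc_i^t$.

Every $A\in\mathbb T_t$ with constant term 1 factors uniquely as $A=A^-A^+$, with $A^\pm-1$ supported where $\pm\theta>0$. This follows by solving for the coefficients in order of total degree. The same recursion shows that both factors are supported on the monoid generated by the support of $A$.

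Put $A_t=\mathbb A_{Q_t}\in\mathbb T_t$. Suppose $\epsilon_t=1$. The series $\bar A$ in (4) lies in $\mathbb T_{t-1}\cap\mathbb T_t$, and hence so do its factors. Since $\theta(\beta_t)>0$, uniqueness gives $A_{t-1}^+=\bar A^+\mathbb E(y^{\beta_t})$ and $A_t^+=\bar A^+$. If $\epsilon_t=-1$, apply the same argument to the reverse mutation. In both cases
$$A_{t-1}^+=A_t^+\,\mathbb E(y^{\beta_t})^{\epsilon_t}, \tag{6}$$
an identity in $\mathbb T_{t-1}$ or $\mathbb T_t$ respectively.

Since $\mathbf k$ is reddening, $A_\ell^+=1$. By descending induction, (6) shows that every $A_t^+$ is supported on $\mathbb N^I$. So all the identities (6) hold in $\mathbb T_0$. Finally $A_0^+=\mathbb A_Q$, which gives $\mathbb A_Q=\mathbb E_{\mathbf k}$.

**Part 2.** The construction is modelled on Lusztig's construction of PBW bases by braid operators [L]. Let $T_t:S(Q_t)\to S(Q_{t-1})$ be the map $T$ of Section 2. Let $s_{\lambda^t}$ be the Schur polynomial in $m_t$ variables of colour $k_t$. Define
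$$b_\ell=1,\qquad b_{t-1}=T_t(b_t)*s_{\lambda^t}\in S(Q_{t-1}),\qquad b(\boldsymbol\lambda)=b_0. \tag{7}$$
Each $T_t$ preserves dimension vectors and weights. Hence $b(\boldsymbol\lambda)$ lies in the component of $S_\gamma$ of weight $2\deg\boldsymbol\lambda+\chi(\gamma,\gamma)$.

Let $U_t$ be the span of all possible elements $b_t$. Let $\mathcal I_t\subseteq S(Q_t)$ be the right ideal defined by $\theta$ as in Lemma 3. We claim that $S(Q_t)=U_t+\mathcal I_t$. This holds for $t=\ell$, where $\theta$ is negative on all nonzero dimension vectors.

Assume it for $t$, and write $S=S(Q_{t-1})$. By Proposition 2, $f-\pi f\in S*\Lambda^+$ for every $f\in S$, where $\Lambda^+$ is the augmentation ideal of $\Lambda$. Lemma 3 therefore gives
$$S=T_tS(Q_t)+S*\Lambda^+=T_tU_t+\mathcal I_{t-1}+S*\Lambda^+.$$
Induction on the number of variables of colour $k_t$ yields
$$S=(T_tU_t)*\Lambda+\mathcal I_{t-1}=U_{t-1}+\mathcal I_{t-1}.$$
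This proves the claim.

Since $\mathcal I_0=0$, the $b(\boldsymbol\lambda)$ span $S(Q)$. By Part 1 and (1), the number of indices $\boldsymbol\lambda$ of each dimension vector and weight equals the dimension of that finite-dimensional component. So the $b(\boldsymbol\lambda)$ form a basis. ∎

In particular, each $(1-\chi(\beta_t,\beta_t))/2$ is the degree of a nonzero polynomial. Hence $D_{\mathbf k}$ has integer coefficients.

## 4. Durfee moves and the proof of Theorem A

A *system* consists of a finite set of *species* $t$, their *charges* $\beta_t\in\mathbb N^I\setminus\{0\}$, and a polynomial $D\in\mathbb Z[m_t]$ of degree at most two without constant term. Write
$$D(m)=\sum_t\big(l_tm_t+C_{tt}\,m_t(m_t-1)\big)+\sum_{\{s,t\},\,s\ne t}C_{st}\,m_sm_t .$$
A *configuration* is a tuple of partitions $\lambda^t\in\mathsf P_{m_t}$. Its charge is $\sum m_t\beta_t$ and its degree is $D(m)+\sum|\lambda^t|$.

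Fix a bound $L$. We consider only configurations of charge $\gamma$ with $|\gamma|\le L$, and discard species with $|\beta_t|>L$.

Let $\mathsf P_{b,\le a}\subset\mathsf P_b$ consist of the partitions with all parts at most $a$. We use Algorithm Z ([BZ]; see also [R2, §9]). It is an explicit insertion bijection
$$Z:\mathsf P_a\times\mathsf P_b\longrightarrow\mathsf P_{a+b}\times\mathsf P_{b,\le a}$$
that preserves total size.

### 4.1 The moves

**The move $(s,t)$, for $s\ne t$.** Let $\lambda^s\in\mathsf P_a$ and $\lambda^t\in\mathsf P_b$. Take the least $c\in[0,\min(a,b)]$ such that $\lambda^s$ contains the rectangle with $a-c$ rows and $b-c$ columns.

To the right of this rectangle lies an arbitrary element of $\mathsf P_{a-c}$. Below it lies an arbitrary $\eta\in\mathsf P_{c,\le b-c}$. Apply $Z^{-1}$ to $(\lambda^t,\eta)$. This gives a bijection
$$\mathsf P_a\times\mathsf P_b\longrightarrow\bigsqcup_c\mathsf P_{a-c}\times\mathsf P_{b-c}\times\mathsf P_c$$
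that lowers total size by $(a-c)(b-c)$.

Assign the three partitions to $s$, to $t$, and to a new species $u$ of charge $\beta_s+\beta_t$. Replace $D$ by
$$D\big|_{m_s\mapsto m_s+m_u,\ m_t\mapsto m_t+m_u}+m_sm_t.$$

**The move $(t,t)$.** Add 1 to each part of $\lambda^t\in\mathsf P_a$. Cut the result into its successive Durfee squares [A], of sizes $d_1\ge d_2\ge\cdots$ with $\sum d_i=a$.

To the right of the first square lies an arbitrary element of $\mathsf P_{d_1}$. To the right of square $i+1$ lies an arbitrary element of $\mathsf P_{d_{i+1},\le d_i-d_{i+1}}$. For $i=1,2,\dots$ in turn, apply
$$Z^{-1}:\mathsf P_{d_i}\times\mathsf P_{d_{i+1},\le d_i-d_{i+1}}\longrightarrow\mathsf P_{d_i-d_{i+1}}\times\mathsf P_{d_{i+1}},$$
passing the second output to the next step. With $n_j=d_j-d_{j+1}$, this gives a bijection
$$\mathsf P_a\longrightarrow\bigsqcup_{\sum jn_j=a}\ \prod_j\mathsf P_{n_j}$$
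that lowers total size by $\sum d_i(d_i-1)$.

Assign the $j$-th partition to a species $t_j$ of charge $j\beta_t$, where $t_1=t$ and the others are new. Replace $D$ by
$$D\big|_{m_t\mapsto\sum_j jm_{t_j}}+\sum_id_i(d_i-1),\qquad d_i=\sum_{j\ge i}m_{t_j}.$$

Every move $(s,t)$, including the case $s=t$, has three properties.

- It is a bijection on configurations preserving charge and degree.
- It raises $C_{st}$ by 1 and changes no other coefficient involving only old species.
- Every new species $u$ satisfies $|\beta_u|\ge|\beta_s|+|\beta_t|$.

On generating functions, the first move is the linking operation of Ekholm, Kucharski and Longhi [EKL]. The next argument is related to quiver diagonalization [JKLNS] and to the connector theorem of [KLNS], which finds a common refinement of two sequences of unlinkings of one quiver.

### 4.2 The algorithm

**Proposition 4.** *Suppose two systems have the same degree generating function in every charge $\gamma$ with $|\gamma|\le L$. Then finitely many moves transform them into systems whose species can be matched so that corresponding configurations have the same charge and degree.*

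*Proof.* We proceed in stages $n=1,\dots,L$. Before stage $n$, we maintain the following condition. The species with $|\beta_t|<n$ in the two systems are matched, matched species have equal $\beta_t$ and $l_t$, and the coefficients $C_{st}$ agree whenever $|\beta_s|+|\beta_t|<n$. For $n=1$ this is vacuous.

At stage $n$, go through the pairs with $|\beta_s|+|\beta_t|=n$, allowing $s=t$. If the two values of $C_{st}$ differ, apply the move $(s,t)$ to the system with the smaller value until they agree. This takes finitely many moves. It disturbs no earlier agreement and creates only species with $|\beta_u|\ge n$.

Now let $|\gamma|=n$. Configurations of charge $\gamma$ with $\sum m_t\ge2$ involve only species and coefficients that already agree. The remaining configurations contribute
$$\frac1{1-q}\sum_{t:\ \beta_t=\gamma}q^{l_t}$$
to the generating function. Since the two generating functions are equal, the multisets $\{l_t:\beta_t=\gamma\}$ coincide. Match the species with equal $(\beta_t,l_t)$ in their order of creation. This establishes the condition for $n+1$.

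After stage $L$, all data that enter a configuration with $|\gamma|\le L$ agree. ∎

*Proof of Theorem A.* The sets $\mathcal B_{\mathbf k}(\gamma)$ and $\mathcal B_{\mathbf k'}(\gamma)$ are the configurations of two systems. By Theorem B these systems have equal generating functions. Apply Proposition 4 with $L=|\gamma|$. The bijection performs the moves of the first system, relabels the species, and undoes the moves of the second system.

For the last assertion, abbreviate $\mathbb E(y^\alpha)$ to $[\alpha]$. If $\omega(\beta,\alpha)=1$, replacing adjacent factors $[\alpha][\beta]$ by $[\beta][\alpha+\beta][\alpha]$ changes the exponent in the expansion exactly as the first move does. Exchanging adjacent commuting factors changes nothing.

Write $134$ for $e_1+e_3+e_4$, and so on. Up to such exchanges, each of the following six arrows is one move or its inverse:
$$\begin{aligned}
[2][3][12][34][1][4]&\to[3][2][12][1][134][34][4]\\
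&\to[3][1][2][134][34][4]\\
&\to[1][13][134][2][3][34][4]\\
&\to[1][13][134][2][4][3]\\
&\to[1][13][134][4][24][2][3]\\
&\to[1][4][13][24][2][3].
\end{aligned}$$
The first and last products enumerate $\mathcal H_\gamma$ and $\mathcal V_\gamma$. ∎

## 5. Proof of Theorem C

Let $Q=\Gamma\square\Gamma'$.

### 5.1 The dual of the arc algebra

Let $W_\gamma\subseteq H_\gamma$ consist of the polynomials that vanish whenever four variables whose colours form a square are set equal.

We use the functional realization of Feigin and Stoyanovsky [FS]. Send a homogeneous linear functional $\varphi$ on $\mathbb Q[z_{v,r}]_\gamma$ to
$$\varphi\Big(\prod_v\prod_{a=1}^{\gamma_v}Z_v(x_{v,a})\Big)\in H_\gamma .$$
This is an isomorphism from the graded dual onto $H_\gamma$, since it sends the basis dual to the monomials to the monomial symmetric polynomials.

In dimension vector $\gamma$, the defining ideal of $\mathcal R$ is spanned by the coefficients of the displayed product after four variables whose colours form a square are set equal. So the graded dual of $\mathcal R_\gamma$ is $W_\gamma$.

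We have $S\subseteq W$. Indeed, each summand of a shuffle product of one-variable polynomials corresponds to an ordering of the variables. In any ordering of the vertices of an oriented 4-cycle, some arrow points from an earlier vertex to a later one. So the numerator of each summand vanishes when the four variables coincide. No denominator vanishes identically, because the four colours are distinct.

It remains to prove that $W=S$ and to compute the Hilbert series.

### 5.2 The horizontal green sequence

We recall Keller's sequence [K1] and verify it in this generality. Let $h$ be the Coxeter number of $\Gamma$. Mutate at all even vertices, then at all odd vertices, and continue alternately for $h$ rounds.

The vertices in one round are pairwise nonadjacent. The two diagonal arrows created in each square cancel. So each round reverses all arrows, and at every mutation the incoming arrows are exactly the horizontal ones.

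It follows that, as long as all steps have $\epsilon_t=1$, the c-vectors of row $j$ are supported in that row. There they are the images of the simple roots under a Weyl group element $g$, and mutation at $(i,j)$ replaces $g$ by $gs_i$.

In each row the $h$ rounds spell a reduced word for the longest element [Bou, Ch. V, §6, Ex. 2]. Hence the sequence, which we call $\mathbf k$, is maximal green. Its vectors $\beta_t$ run once through the positive roots of every row.

Let $Q^{\rm hor}$ be the subquiver of horizontal arrows. Let $M_t$ be its indecomposable complex representation of dimension vector $\beta_t$. In each row the reduced word is a sequence of sinks, so [L, §4] gives
$$\operatorname{Hom}(M_s,M_t)=0\quad(s>t),\qquad \operatorname{Ext}^1(M_t,M_s)=0\quad(s\ge t). \tag{8}$$

Put $p_{st}=\sum(\beta_s)_u(\beta_t)_v$, summed over the vertical arrows $u\to v$. Since $\chi(\beta_t,\beta_t)=1$,
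$$D_{\mathbf k}(m)=\sum_{s>t}\big(\dim\operatorname{Ext}^1(M_s,M_t)+p_{st}\big)m_sm_t. \tag{9}$$

### 5.3 The orbit filtration

We use the orbit stratification as in [R1]. Let $E_\gamma$ be the representation space of $Q^{\rm hor}$, and let $G=\prod_vGL_{\gamma_v}(\mathbb C)$. Then $H_\gamma=H_G^*(E_\gamma;\mathbb Q)$.

The orbits $O_m$ correspond to the modules $M=\bigoplus M_t^{m_t}$ with $\sum m_t\beta_t=\gamma$. The stabilizer has reductive part $\prod GL_{m_t}$. Thus $\Xi_m=H^*_G(O_m)$ is the ring of polynomials in variables $\xi_{t,1},\dots,\xi_{t,m_t}$ that are symmetric for each $t$.

The restriction $\rho_m:H_\gamma\to\Xi_m$ substitutes the $\xi_{t,a}$, each repeated $(\beta_t)_v$ times, for the variables of colour $v$. The normal space to $O_m$ is $\operatorname{Ext}^1(M,M)$, with Euler class
$$\mathrm{eu}_m=\prod_{s>t}\prod_{a,b}(\xi_{t,b}-\xi_{s,a})^{\dim\operatorname{Ext}^1(M_s,M_t)}.$$
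Also put
$$\kappa_m=\prod_{s>t}\prod_{a,b}(\xi_{t,b}-\xi_{s,a})^{p_{st}}.$$
These two polynomials are coprime, since the first involves pairs in the same row and the second involves pairs in different rows. By (9), their product has degree $D_{\mathbf k}(m)$.

Order the orbits by weakly decreasing dimension, so that initial unions are open. Put $F_m=\bigcap_{m'<m}\ker\rho_{m'}$.

Consider the Gysin sequence for adding $O_m$ to the union of the earlier orbits. A class vanishing on that union is a pushforward from $O_m$, and pushforward followed by restriction is multiplication by $\mathrm{eu}_m$. Since $\mathrm{eu}_m$ is not a zero divisor, induction shows that a class on an initial union vanishes if its restrictions to all its orbits vanish. Consequently, for every graded subspace $U\subseteq H_\gamma$,
$$\rho_m(F_m)\subseteq \mathrm{eu}_m\Xi_m,\qquad \operatorname{Hilb}U=\sum_m\operatorname{Hilb}\rho_m(U\cap F_m). \tag{10}$$

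**Lemma 5.** $\rho_m(S_\gamma\cap F_m)=\mathrm{eu}_m\kappa_m\Xi_m$.

*Proof.* We have $H_{m_t\beta_t}=S_{m_t\beta_t}$. Indeed, within one row, a shuffle product of polynomials of distinct single colours, with the even colours first, is their ordinary product.

Take $f_t\in H_{m_t\beta_t}$ and put $f=f_\ell*\dots*f_1\in S_\gamma$. Let $\Sigma$ be the variety of representations of $Q^{\rm hor}$ equipped with an increasing flag of subrepresentations whose successive quotients have dimension vectors $m_\ell\beta_\ell,\dots,m_1\beta_1$.

By equivariant localization [KS2, R1], $f$ is a pushforward along $\Sigma\to E_\gamma$. The class pushed forward is $\prod f_t$ times the factors of $\zeta$ that come from vertical arrows, evaluated on the Chern roots of the successive quotients.

Under condition (8), Reineke's theorem [Re, Thm. 2.2] says that $\Sigma\to E_\gamma$ has image $\overline{O_m}$ and is an isomorphism over $O_m$. Earlier orbits do not meet $\overline{O_m}$, so $f\in F_m$. The self-intersection formula gives
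$$\rho_m(f)=\mathrm{eu}_m\kappa_m\prod_t\bar f_t,$$
where $\bar f_t$ is the specialization of $f_t$ at the $\xi_{t,a}$.

Every symmetric polynomial occurs as some $\bar f_t$, because power sums specialize to nonzero multiples of power sums. This proves the inclusion $\supseteq$.

By Theorem B,
$$\operatorname{Hilb}S_\gamma=\sum_m \frac{q^{D_{\mathbf k}(m)}}{\prod_t(q)_{m_t}}=\sum_m\operatorname{Hilb}(\mathrm{eu}_m\kappa_m\Xi_m).$$
By (10), every one of the inclusions is therefore an equality. ∎

### 5.4 Reduction to two rows

Let $s>t$, with $\beta_s$ and $\beta_t$ in adjacent rows. For $f\in H_{\beta_s+\beta_t}$, let $f(\xi,\xi')$ be the result of setting the variables of these two rows equal to $\xi$ and $\xi'$ respectively. Consider the statement
$$(\xi'-\xi)^{p_{st}}\ \text{ divides }\ f(\xi,\xi')\quad\text{for all }f\in W_{\beta_s+\beta_t}. \tag{11}$$

**Step 1: if (11) holds for all such pairs, then $W=S$.**

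Let $f\in W_\gamma\cap F_m$. Single out the variables that $\rho_m$ sends to $\xi_{s,a}$ or $\xi_{t,b}$, and expand $f$ in the other variables. The coefficients lie in $W_{\beta_s+\beta_t}$. So (11) shows that $(\xi_{t,b}-\xi_{s,a})^{p_{st}}$ divides $\rho_m(f)$.

Hence $\kappa_m$ divides $\rho_m(f)$. By (10) and coprimality, $\rho_m(f)\in \mathrm{eu}_m\kappa_m\Xi_m$. Lemma 5 and (10) now give $\operatorname{Hilb}W_\gamma\le\operatorname{Hilb}S_\gamma$ coefficientwise. Since $S\subseteq W$, the two spaces are equal.

**Step 2: $W=S$ when $\Gamma=A_2$ and $\Gamma'$ is arbitrary.**

There are three rounds. In each row they give the even simple root, the highest root and the odd simple root, in that order.

If $p_{st}\neq0$, then $\beta_s$ involves an even vertex and $\beta_t$ involves an odd vertex. Since $s>t$, both belong to the second round. Then $p_{st}=1$, and (11) is exactly the vanishing condition for one square. Step 1 applies.

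**Step 3: the general case.**

The spaces $W_{\beta_s+\beta_t}$ and $S_{\beta_s+\beta_t}$ depend only on the full subquiver on the two rows. This subquiver is $\Gamma\square A_2$. After exchanging the factors and reversing the parity of one of them, it becomes $A_2\square\Gamma$. So Step 2 gives
$$W_{\beta_s+\beta_t}=S_{\beta_s+\beta_t}.$$

The orbit of $M_s\oplus M_t$ is dense in $E_{\beta_s+\beta_t}$. For this orbit, $F_m$ is the whole ring and $\mathrm{eu}_m=1$. Lemma 5 then gives (11). By Step 1, $W=S$.

### 5.5 The exponent

Apply (11) to the shuffle product $1*1$, with the first factor in $S_{\beta_t}$ and the second in $S_{\beta_s}$. Its specialization is $(\xi-\xi')^{p_{ts}}$. Hence $p_{st}\le p_{ts}$.

Let $\alpha,\alpha'$ be the roots of $\Gamma$ underlying $\beta_s,\beta_t$. The numbers $p_{st}$ and $p_{ts}$ are, in some order,
$$\sum_{i\text{ even}}\alpha_i\alpha'_i\qquad\text{and}\qquad\sum_{i\text{ odd}}\alpha_i\alpha'_i.$$
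So $p_{st}$ is their minimum, and (9) is the exponent stated in Theorem C. The Hilbert series and the dual bases of $\mathcal R$ now follow from Theorem B. ∎

## References

- [A] G. E. Andrews, *Partitions and Durfee dissection*, Amer. J. Math. 101 (1979).
- [AR] J. Allman, R. Rimányi, *Quantum dilogarithm identities for the square product of A-type Dynkin quivers*, arXiv:1702.04766.
- [BMS] C. Bruschek, H. Mourtada, J. Schepers, *Arc spaces and Rogers–Ramanujan identities*, arXiv:1101.4950.
- [Bo] P. Bouwknegt, *q-identities and affinized projective varieties I. Quadratic monomial ideals*, arXiv:math-ph/9902010.
- [Bou] N. Bourbaki, *Groupes et algèbres de Lie*, Chapters IV–VI.
- [BZ] D. Bressoud, D. Zeilberger, *Generalized Rogers–Ramanujan bijections*, Adv. Math. 78 (1989).
- [D] B. Davison, *The generic Markov CoHA is not spherically generated*, arXiv:2502.05009.
- [DWZ] H. Derksen, J. Weyman, A. Zelevinsky, *Quivers with potentials and their representations II*, J. Amer. Math. Soc. 23 (2010).
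- [EKL] T. Ekholm, P. Kucharski, P. Longhi, *Multi-cover skeins, quivers, and 3d N=2 dualities*, arXiv:1910.06193.
- [FS] B. Feigin, A. Stoyanovsky, *Quasi-particles models for the representations of Lie algebras and geometry of flag manifold*, arXiv:hep-th/9308079.
- [GGL] D. Gaiotto, N. Grygoryev, W. Li, *Categories of line defects and cohomological Hall algebras*, arXiv:2406.07134.
- [JKLNS] J. Jankowski, P. Kucharski, H. Larraguível, D. Noshchenko, P. Sułkowski, *Quiver diagonalization and open BPS states*, Comm. Math. Phys. (2023).
- [K1] B. Keller, *On cluster theory and quantum dilogarithm identities*, arXiv:1102.4148.
- [K2] B. Keller, *Cluster algebras and derived categories*, arXiv:1202.4161.
- [K3] B. Keller, with an appendix by L. Demonet, *A survey on maximal green sequences*, arXiv:1904.09247.
- [KLNS] P. Kucharski, H. Larraguível, D. Noshchenko, P. Sułkowski, *Unlinking symmetric quivers*, arXiv:2312.14905.
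- [KS1] M. Kontsevich, Y. Soibelman, *Stability structures, motivic Donaldson–Thomas invariants and cluster transformations*, arXiv:0811.2435.
- [KS2] M. Kontsevich, Y. Soibelman, *Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson–Thomas invariants*, Commun. Number Theory Phys. 5 (2011).
- [L] G. Lusztig, *Canonical bases arising from quantized enveloping algebras*, J. Amer. Math. Soc. 3 (1990).
- [LM] H. Li, A. Milas, *Jet schemes, quantum dilogarithm and Feigin–Stoyanovsky's principal subspaces*, arXiv:2010.02143.
- [R1] R. Rimányi, *On the cohomological Hall algebra of Dynkin quivers*, arXiv:1303.3399.
- [R2] R. Rimányi, *Combinatorial and algebraic proofs of Keller's $A_2\square A_2$ q-dilogarithm identity*, arXiv:2608.05057.
- [Re] M. Reineke, *Quivers, desingularizations and canonical bases*, arXiv:math/0104284.
- [RWY] R. Rimányi, A. Weigandt, A. Yong, *Partition identities and quiver representations*, arXiv:1608.02030.
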